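\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\T}{{\bf T}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\HH}{{\bf H}}
\newcommand{\PP}{{\bf P}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kp}[2]{\langle #1,#2\rangle}
\newcommand{\half}{\tfrac12}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[KAM tori for a single thermostat]{Invariant tori for weakly
  thermostated integrable hamiltonians: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  This note gives a short proof of a theorem of Butler: a
  real-analytic integrable hamiltonian, weakly coupled to a Nos\'e
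  thermostat, has a normal form near its thermostatic equilibria and,
  if the re-scaled frequency map is R-non-degenerate, a
  positive-measure set of invariant tori. An identity between
  $1$-forms yields the normal form explicitly. Averaging at one
  Diophantine torus then reduces the existence of the tori to the
  ordinary KAM theorem with parameters, so properly degenerate KAM
  theory is not needed. The proof also covers generalized
  variable-mass thermostats of order $2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Molecular dynamics computes canonical averages as time averages along
the orbits of a thermostated system. The method presumes ergodicity,
and a positive-measure set of invariant tori is an obstruction to it.
This note gives a short proof of the theorem of
Butler~\cite[Theorem~1.3]{B} that produces such tori for systems with
many degrees of freedom.

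\subsection{Thermostated mechanics}

Let $M$ be a real-analytic $n$-manifold and $H:T^*M\to\R$ a
real-analytic hamiltonian. Nos\'e~\cite{N} models a heat bath at
temperature $T>0$ by one more degree of freedom $(s,p_s)$, $s>0$, of
mass $Q$:
\begin{equation}\label{eq:nose}
  \HH=H(q,p/s)+T\ln s+\half\eps^2p_s^2,\qquad \eps^2=1/Q .
\end{equation}
Eliminating $s$ and re-scaling time gives Hoover's equations~\cite{H}.

\subsection{KAM Tori}

Legoll, Luskin \& Moeckel found invariant tori for the weakly
thermostated harmonic oscillator~\cite{LLM1}. They then showed that
the averaged equations of any thermostated integrable system have $n$
first integrals~\cite{LLM2}. Butler treated one degree of freedom
in~\cite{B1} and $n$ degrees of freedom in~\cite{B}. The latter result
needs some notation.

Let $H$ be completely integrable with real-analytic integrals. Let
$(\theta,I):U\to\T^n\times B$ be real-analytic angle-action variables
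on a toroidal cylinder $U\subset T^*M$, with $B$ diffeomorphic to a
ball and $H|U=G(I)$. The \emph{orbit mean temperature} and its radial
derivative are
\[
  \kappa(I)=\kp{\D G(I)}{I},\qquad
  \delta(I)=\kp{\D\kappa(I)}{I}=\kappa(I)+\D^2G(I,I).
\]
On the extended phase space we evaluate $(\theta,I)$ at the physical
state $(q,p/s)$ and put $J=sI$. The \emph{thermostatic equilibrium
set} is
\[
  \mathcal T=\{\kappa(J/s)=T,\ p_s=0\}.
\]

We take the isotherm $\kappa^{-1}(T)$ to be connected; otherwise each
component is treated separately. If $\delta>0$ on the isotherm, then
it is transverse to the rays from the origin, so $J=s_oI$ is a local
coordinate on
$\mathcal C=\{(I,s_o)\mid\kappa(I)=T,\ s_o>0\}$. A function of $J$
means a function on $\mathcal C$. (For convex $B$, $\mathcal C$ is
simply an open cone in $\R^n$.) Define
\begin{equation}\label{eq:Gbar}
  \bar G(J)=G(I)+T\ln s_o,\qquad \alpha(J)=\sqrt{\delta(I)}\,/s_o .
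\end{equation}
A real-analytic map from a connected manifold to $\R^d$ is
\emph{R-non-degenerate} if its image spans $\R^d$. Equivalently, its
derivatives of all orders $\ge0$ at any one point span $\R^d$.

\begin{theorem}[{Butler~\cite[Theorem 1.3]{B}}]\label{thm:main}
  Assume that $\delta>0$ on $\kappa^{-1}(T)$.
  \begin{enumerate}
  \item There is a real-analytic symplectomorphism
    $\varphi=\varphi_\eps(\hat\theta,J,v,V)$ onto a neighbourhood
    $\mathcal N$ of $\mathcal T$, with $\mathcal N$ independent of
    $\eps$, such that
    \begin{equation}\label{eq:nf}
      \HH\circ\varphi=\bar G(J)+\half\eps\alpha(J)(v^2+V^2)
      +\eps^{3/2}\,\PP_\eps\circ\varphi .
    \end{equation}
    The function $\PP_\eps$ is real-analytic on $\mathcal N$,
    real-analytic in $\eps>0$ and continuous at $\eps=0$. Moreover,
    $\PP_\eps\circ\varphi=O(\sqrt\eps+|V|)$ for $(J,v,V)$ in compact
    sets.
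  \item If the re-scaled frequency map $\Omega=(\D\bar G,\alpha)$ is
    R-non-degenerate, then there is a $Q_o$ such that, for every
    $Q>Q_o$, $\HH$ has a positive-measure set of invariant tori in
    $\mathcal N$. The tori are real-analytic, lagrangian and
    Diophantine, and $v^2+V^2=O(\eps)$ on them.
  \end{enumerate}
\end{theorem}

In~\cite{B}, $\bar G$ is defined only implicitly. The
formulas~\eqref{eq:Gbar} give
$\Omega=s_o^{-1}(\D G(I),\sqrt{\delta(I)})$, so the hypothesis of (2)
can be read off from $G$.

\begin{corollary}\label{cor:criterion}
  $\Omega$ is R-non-degenerate if and only if the vectors
  $(\D G(I),\sqrt{\delta(I)})$, $I\in\kappa^{-1}(T)$, span $\R^{n+1}$.
\end{corollary}

\begin{remark}\label{rem:statement}
  The statement above makes three points of~\cite{B} explicit.

  (a) The printed hypothesis there is that $T$ is a regular value of
  $\kappa$. However, $\alpha$ is defined there as the same square
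  root, and the change of variables divides by $\delta^{1/4}$ (the
  quantity $\hat G_{22}+\hat s_o^2T$ in \cite[Lemma~4.1]{B} is
  $s_o^2\delta$). So $\delta>0$ is tacitly assumed. It holds whenever
  $G$ is convex, and \S\ref{sec:examples} shows that it cannot be
  dropped.

  (b) The definition of $\mathcal T$ in~\cite{B} evaluates the actions
  at $(q,p)$, and the construction there keeps $s$ near $1$. The two
  sets agree where $s=1$, so $\mathcal N$ also contains that version
  of $\mathcal T$ for $s$ near $1$.

  (c) The constant $Q_o$ depends on $T$ and $H|U$, that is, on the
  angle-action chart as well as on $G$. So does the remainder
  in~\cite{B}.
\end{remark}

The proof in~\cite{B} builds $\varphi$ from three generating
functions, the first of which is not explicit. It then invokes an
$\eps$-dependent variant of the properly degenerate KAM theorem of
Chierchia \& Pusateri~\cite{CP}, which in turn rests on R\"ussmann's
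theory~\cite{R}. Here the implicit step is replaced by the one-line
identity~\eqref{eq:key}. The degenerate theory is replaced by one
averaging lemma, used on a scale where everything is analytic in
$\eps$. The only KAM input is the standard theorem with parameters,
which assumes no non-degeneracy and has a single time scale.

Several ideas are borrowed. Exactness of the angle-action map is used
in~\cite{LLM2} and \cite[Proposition~4.2]{B}. The actions $J$ appear
in \cite[Proposition~2.1]{B}, and Lemma~\ref{lem:key} extends the
computation for weighted-homogeneous hamiltonians in
\cite[Remark~4.7]{B}. The plan of normalizing to high order near one
Diophantine torus, re-scaling and applying a quantitative KAM theorem
is that of~\cite{CP}, after Arnol'd~\cite{A} and
Herman--F\'ejoz~\cite{F}. Lemma~\ref{lem:ave} is a form of the
classical Birkhoff normalization at such a torus.

\subsection{Outline}

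\S\ref{sec:int} gives two canonical changes of variables;
\S\ref{sec:therm} proves Theorem~\ref{thm:main};
\S\ref{sec:examples} has two examples; \S\ref{sec:kam} states the KAM
theorem and puts it in the form used in \S\ref{sec:therm}.

\section{Integrable Hamiltonians}\label{sec:int}

As usual, $2\pi I_j$ is the period of $p\cdot\D q$ over the $j$-th
cycle of a Liouville torus. The closed form
$p\cdot\D q-I\cdot\D\theta$ therefore has no periods, and
\begin{equation}\label{eq:W}
  p\cdot\D q=I\cdot\D\theta+\D W
\end{equation}
on $U$, for a real-analytic function $W(\theta,I)$. Along orbits of
$H$ this reads $\kp{p}{\dot q}=\kappa(I)+\dot W$, so $\kappa$ is
indeed the time average of the temperature $\kp{p}{\dot q}$.

\subsection{Re-scalings}

\begin{lemma}\label{lem:key}
  On the set where $(q,p/s)\in U$, evaluate $\theta,I,W$ at $(q,p/s)$
  and put $J=sI$, $S=p_s-W$. Then $(\theta,J,s,S)$ are canonical
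  coordinates, and
  \[
    \HH=\Phi(J,s)+\half\eps^2\bigl(S+W(\theta,J/s)\bigr)^2,\qquad
    \Phi(J,s)=G(J/s)+T\ln s .
  \]
\end{lemma}

\begin{proof}
  Apply~\eqref{eq:W} at $(q,p/s)$ and multiply by $s$:
  \begin{equation}\label{eq:key}
    p\cdot\D q+p_s\,\D s=J\cdot\D\theta+(p_s-W)\,\D s+\D(sW). \qedhere
  \end{equation}
\end{proof}

\begin{lemma}\label{lem:subst}
  Let $(\theta,J,s,S)$ be canonical coordinates and let
  $s=\sigma(J,x)$ with $\sigma_x>0$. Then
  $(\theta-S\sigma_J,\,J,\,x,\,S\sigma_x)$ are canonical coordinates.
\end{lemma}

\begin{proof}
  $J\cdot\D\theta+S\,\D s=J\cdot\D(\theta-S\sigma_J)+S\sigma_x\,\D x
  +\D\kp{J}{S\sigma_J}$.
\end{proof}

\section{Singly-Thermostated, Integrable Hamiltonians}\label{sec:therm}

\subsection{A normal form}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
  We have $s\Phi_s=T-\kappa(J/s)$, and $s^2\Phi_{ss}=\delta(J/s)>0$
  where this vanishes. Hence, on the component of
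  $\{s>0\mid J/s\in B\}$ that contains $s_o$, the only critical point
  of $\Phi(J,\cdot)$ is a non-degenerate minimum at $s_o$. There
  $\Phi=\bar G$, $\Phi_{ss}=\alpha^2$ and $\D\bar G=\Phi_J=\D G(I)/s_o$.
  Let $\mathcal N$ be the open set on which $J\in\mathcal C$ and $s$
  lies in this component, with $\theta$ and $p_s$ arbitrary. On
  $\mathcal N$ the function
  \[
    x=\operatorname{sign}(s-s_o)\sqrt{2\bigl(\Phi(J,s)-\bar G(J)\bigr)}
  \]
  is real-analytic, $x_s>0$, and $x_s=\alpha$ at $s_o$. Write its
  inverse as $s=\sigma(J,x)$. Lemma~\ref{lem:subst} gives canonical
  coordinates $(\vartheta,J,x,X)$ on $\mathcal N$, independent of
  $\eps$, in which
  \begin{equation}\label{eq:H}
    \HH=\underbrace{\bar G(J)+\half x^2}_{H_0}+\eps^2K,\qquad
    K=\half p_s^2=\half\bigl(X/\sigma_x+W\bigr)^2 .
  \end{equation}
  Apply Lemma~\ref{lem:subst} again, with $x=\sqrt{\eps\alpha}\,v$, so
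  that $X=V/\sqrt{\eps\alpha}$. This defines $\varphi$. Since
  $x^2+\eps^2\alpha^2X^2=\eps\alpha(v^2+V^2)$, we
  obtain~\eqref{eq:nf} with
  \[
    \PP_\eps=\sqrt\eps\,\bigl(K-\half\alpha^2X^2\bigr).
  \]
  The bracket is a real-analytic function on $\mathcal N$ that does
  not depend on $\eps$, which gives the stated regularity. Finally,
  $1/\sigma_x=\alpha+O(x)$ and $xX=vV$. So $p_s=\alpha X+O(1)$ for
  $(J,v,V)$ in a compact set, and
  $\PP_\eps\circ\varphi=\sqrt\eps\,O(1+|X|)=O(\sqrt\eps+|V|)$.
\end{proof}

We continue in the coordinates of~\eqref{eq:H} and write $[f]$ for the
mean of $f$ over $\vartheta$. Since $\theta-\vartheta$ does not depend
on $\vartheta$,
\begin{equation}\label{eq:mean}
  [K]\big|_{x=0}=\half\bigl(\alpha(J)X+a(J)\bigr)^2+c(J),
\end{equation}
where $a$ is the mean, and $2c$ the variance, of $W(\cdot,J/s_o)$.

\subsection{Averaging}

Assume that $\Omega$ is R-non-degenerate. Then so is
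$\omega=\D\bar G$, and therefore $\omega$ takes a Diophantine value
$\omega_o=\omega(J_o)$ (Pyartli~\cite{Py}; see \cite[Lemma~3]{CP}).
Fix any $R>0$. Put $z=(J-J_o,x,\eps)$, and work with functions of
$(\vartheta,X,z)$ that are real-analytic near the compact set
$Z=\{z=0,\ |X|\le R\}$. Write $O_j$ for such a function that vanishes
to order $j$ in $z$, and $O(\eps^2)$ for one that is divisible by
$\eps^2$.

\begin{lemma}\label{lem:ave}
  For each $j\ge0$ there is a canonical transformation
  $\Psi_j=\mathrm{id}+O(\eps^2)$, real-analytic near $Z$, such that
  \[
    \HH\circ\Psi_j=H_0+\eps^2K_j,\qquad K_j-[K_j]=O_j,\qquad
    [K_j]=[K]+O(\eps^2).
  \]
\end{lemma}

\begin{proof}
  Take $\Psi_0=\mathrm{id}$. Given $K_j$, use Fourier series to solve
  \[
    \kp{\omega_o}{\chi_\vartheta}=K_j-[K_j],\qquad [\chi]=0 .
  \]
  Since $\omega_o$ is Diophantine, $\chi$ is real-analytic near $Z$,
  and $\chi=O_j$. Let $\psi^t$ be the hamiltonian flow of $\chi$ and
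  put $\Psi_{j+1}=\Psi_j\circ\psi^{\eps^2}$. We have
  $\{H_0,\chi\}=-\kp{\omega(J)}{\chi_\vartheta}+x\chi_X$, so Taylor's
  formula gives
  \begin{gather*}
    K_{j+1}=[K_j]-\kp{\omega(J)-\omega_o}{\chi_\vartheta}+x\chi_X
    +\eps^2r,\\
    r=\int_0^1\bigl\{K_j+(1-t)\{H_0,\chi\},\,\chi\bigr\}\circ
    \psi^{t\eps^2}\,\D t .
  \end{gather*}
  The two middle terms of $K_{j+1}$ are $O_{j+1}$ and have mean zero.
  A Poisson bracket with $\chi$ vanishes to order $\max(j-1,0)$, and
  $\psi^{t\eps^2}$ moves $z$ by $O(\eps^2)$. Hence $\eps^2r=O_{j+1}$,
  which completes the induction.
\end{proof}

\subsection{Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
  Choose $m\ge1$ so that the vectors $\partial^j\Omega(J_o)$,
  $|j|\le m$, span $\R^{n+1}$. Put $L=4(m+1)^2$, as in
  Proposition~\ref{prop:kam}, and $N=(m+2)L$. Apply
  Lemma~\ref{lem:ave} with $j=N$ and substitute
  \[
    J=J_o+\eps y,\qquad x=\eps\xi .
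  \]
  This multiplies the symplectic form by $\eps$ and makes
  $z=O(\eps)$. In the canonical variables $(\vartheta,y,\xi,X)$ the
  flow is therefore generated by
  \[
    \frac{\HH\circ\Psi_N-\bar G(J_o)}{\eps}
    =\frac{\bar G(J)-\bar G(J_o)}{\eps}+\eps E+O(\eps^{N+1}),\qquad
    E=\half\xi^2+[K_N](J,\eps\xi,X,\eps).
  \]
  Every term is real-analytic in $(\vartheta,y,\xi,X,\eps)$, also at
  $\eps=0$.

  The function $E$ is a hamiltonian with one degree of freedom
  $(\xi,X)$ that depends analytically on the parameters $(J,\eps)$.
  By~\eqref{eq:mean}, at $\eps=0$ it is a harmonic oscillator of
  frequency $\alpha(J)$. Let $2\pi A$ be the area enclosed by a level
  curve of $E$, and take $R$ so large that the ellipse $A=1$ at
  $(J_o,0)$ lies in $|X|<R$. For $(J,A,\eps)$ near $(J_o,1,0)$,
  \[
    E=g(J,A,\eps),\qquad g(J,A,0)=\alpha(J)A+c(J),
  \]
  with $g$ real-analytic. The commuting functions $y,E$ have actions
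  $(y,A)$. The Liouville--Arnol'd construction supplies conjugate
  angles, and it is analytic in the parameter $\eps$ near $0$. In
  these variables the hamiltonian is $h+f$, where
  \[
    h(y,A)=\frac{\bar G(J_o+\eps y)-\bar G(J_o)}{\eps}
    +\eps\,g(J_o+\eps y,A,\eps).
  \]
  On a complex neighbourhood of $\T^{n+1}\times\{(0,1)\}$ that does
  not depend on $\eps$, we have $h=O(1)$ and $f=O(\eps^{N+1})$.

  It remains to bound the non-degeneracy of
  $\D h=(\omega+\eps^2g_J,\ \eps g_A)$ from below. For
  $k=(k',k'')\in\R^n\times\R$ put $\ell=(k',\eps k'')$, so that
  $|\ell|\ge\eps|k|$. At $(y,A)=(0,1)$,
  \[
    \partial_y^j\kp{k}{\D h}
    =\eps^{|j|}\bigl(\kp{\ell}{\partial^j\Omega(J_o)}+O(\eps|\ell|)\bigr).
  \]
  By the choice of $m$, for some $|j|\le m$ this has modulus at least
  a positive constant times $\eps^{m+1}|k|$. So, for all small $\eps$,
  Proposition~\ref{prop:kam} applies with $\beta=\eps^{m+2}$, because
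  $|f|\le\eps^N=\beta^L$. It gives a positive-measure set of invariant
  tori. On them $x=O(\eps)$ and $X=O(1)$, that is, $v^2+V^2=O(\eps)$.
\end{proof}

\begin{remark}\label{rem:general}
  A generalized variable-mass thermostat of order $2$
  \cite[Definition~3.2]{B} replaces $\half\eps^2p_s^2$
  in~\eqref{eq:nose} by $\eps^{-2}F(s,\eps^2p_s)$. Here $F$ is
  real-analytic and $F(s,S)=\half\Omega_2(s)S^2+O(S^3)$ with
  $\Omega_2>0$. The logistic and Winkler thermostats are of this type.
  Then~\eqref{eq:H} holds with
  $K=\half\Omega_2(s)p_s^2+O(\eps^2p_s^3)$, which is real-analytic in
  $\eps$. Multiply $\alpha$ by $\sqrt{\Omega_2(s_o)}$. Then
  $K=\half\alpha^2X^2+O(1+|X|)$ for bounded $(v,V)$, as before, and
  $[K]$ has the form~\eqref{eq:mean} at $x=\eps=0$. Nothing else about
  $K$ was used, so Theorem~\ref{thm:main} holds for these thermostats
  too.
\end{remark}

\begin{remark}\label{rem:oscillation}
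  Continuity at $\eps=0$ is a property of $\PP_\eps$, as stated in
  \cite[Theorem~1.3]{B}. It does not pass to $\PP_\eps\circ\varphi$
  at fixed $V\ne0$. Indeed, at $v=0$,
  \[
    \PP_\eps\circ\varphi=\sqrt\alpha\,V\,
    W\bigl(\hat\theta+\sqrt{\alpha/\eps}\;V\,\D s_o,\ J/s_o\bigr)
    +O(\sqrt\eps),
  \]
  which in general oscillates as $\eps\to0$. The generating function
  $\hat\nu$ in the proof of \cite[Lemma~4.1]{B} shifts the angles in
  the same way. So the theorem of~\cite{CP}, which needs bounds on a
  fixed complex domain in $(v,V)$, does not apply directly to the
  normal form. On the scale $X=O(1)$ used above, the shift is bounded
  and the problem does not arise.
\end{remark}

\section{Two examples}\label{sec:examples}

Let $G=\half|I|^2$, with $n\ge2$ and any $W$. Then $\kappa=|I|^2$ and
$\delta=2T$ on the isotherm. The vectors $(I,\sqrt{2T})$, with $I$ in
an open piece of the sphere $|I|^2=T$, span $\R^{n+1}$. By
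Corollary~\ref{cor:criterion}, Theorem~\ref{thm:main}(2) applies.

Next let $M=\T^2$, $H=(|p|^2-3)^3/6$ and $T=2$. Then $W=0$, and $T$ is
a regular value of $\kappa=|I|^2(|I|^2-3)^2$. On the circle $|I|^2=2$
we have $\kappa=T$, $\D G=I$ and $\delta=-12$, so even
$(\D G,\sqrt{|\delta|})$ is R-non-degenerate there. Let $B$ be a small
disc centred at a point of this circle. The actions $J$ are conserved,
and $s$ moves in the potential $\Phi(J,\cdot)$, whose only possible
critical point in $\{J/s\in B\}$ is a non-degenerate maximum. For
every $Q$, each compact invariant subset of $\{J/s\in B\}$ therefore
lies in the null set $\mathcal T$. Thus regularity of $T$ alone does
not give a positive-measure set of tori near $\mathcal T$.

\section{KAM Theory with Parameters}\label{sec:kam}

Fix integers $d\ge2$ and $m\ge1$, numbers $\tau>d-1$ and $\rho>0$, and
a closed ball $\Pi\subset\R^d$. Let $0<\gamma,r\le1$. For functions of
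$b\in\Pi$, and for
$P=\sum P_{kl}(b)\,e^{i\kp{k}{\theta}}I^l$, put
\[
  \|g\|=\max_{|j|\le m}\gamma^{|j|}\sup_\Pi|\partial^jg|,\qquad
  \|P\|_{\rho,r}=\sum_ke^{\rho|k|}\sup_{|I|_1\le r}
  \Bigl|\sum_l\|P_{kl}\|\,I^l\Bigr| .
\]
We quote the KAM theorem with parameters (cf.~P\"oschel~\cite{Po}) in
the $C^m$ form given by Xu \& Lu.

\begin{theorem}[{\cite[Theorem 2.1]{XL}}]\label{thm:param}
  Let $\kp{\omega(b)}{I}+P(b;\theta,I)$ be real-analytic on
  $\{|\operatorname{Im}\theta|\le\rho,\ |I|_1\le r\}$ and $C^m$ in
  $b\in\Pi$. Suppose that $\|P\|_{\rho,r}\le\eta\gamma r$, where
  $\eta$ is sufficiently small. Then there are a map
  $\omega_*:\Pi\to\R^d$ and real-analytic symplectic maps
  $\phi_b=\mathrm{id}+(u,w)$, both $C^m$ in $b$, with
  \[
    \|\omega_*-\omega\|\le2\|P\|_{\rho,r}/r,\qquad
    \|u\|_{\rho/2,r/2}+r^{-1}\|w\|_{\rho/2,r/2}\le C\eta .
  \]
  If $|\kp{k}{\omega_*(b)}|\ge\gamma|k|^{-\tau}$ for all
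  $k\in\Z^d\setminus\{0\}$, then $\phi_b(\T^d\times\{0\})$ is an
  invariant torus with frequency $\omega_*(b)$. The constant $C$ and
  the bound on $\eta$ are independent of $\gamma$ and $r$, and uniform
  for $\omega$ bounded in $C^m$.
\end{theorem}

We also use the elementary sublevel estimate~\cite{Py}: if $l\ge1$ and
$|g^{(l)}|\ge\lambda$ on an interval, then
\begin{equation}\label{eq:sublevel}
  \operatorname{meas}\{|g|\le t\}\le C_l\,(t/\lambda)^{1/l}.
\end{equation}

The next statement is R\"ussmann's theorem with a polynomial threshold
(cf.~\cite[Theorem~1.7]{R}, \cite[Theorem~3 and Lemma~8]{CP}). It is
not new. We include the standard deduction so that the exponent can be
checked.

\begin{proposition}\label{prop:kam}
  Let $L=4(m+1)^2$. Given $\rho$ and $C_0$, the following holds for
  all sufficiently small $\beta>0$. Let $h(I)$ and $f(\theta,I)$ be
  real-analytic on
  $\{|\operatorname{Im}\theta|<3\rho,\ |I-I_o|<3\rho\}$, and suppose
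  that
  \[
    |h|\le C_0,\qquad|f|\le\beta^L,\qquad
    \max_{|j|\le m}|\partial^j\kp{k}{\D h}(I_o)|\ge\beta|k|
    \quad\text{for all }k\in\R^d .
  \]
  Then $h+f$ has a positive-measure set of real-analytic, lagrangian,
  Diophantine invariant tori.
\end{proposition}

\begin{proof}
  Below, $C$ denotes constants independent of $\beta$. Take $\tau=md$,
  $\gamma=\beta^{2m+2}$ and $r=\gamma^{m+1}$, so that $\beta^L=r^2$.
  Let $\Pi$ be the ball of radius $\rho$ about $I_o$, and write
  \[
    h(b+I)+f(\theta,b+I)=h(b)+\kp{\D h(b)}{I}+P .
  \]
  Cauchy's estimates give $\|P\|_{\rho,r}\le Cr^2=C\gamma^m\cdot\gamma r$.
  So Theorem~\ref{thm:param} applies, and $\omega_*-\D h$ has $C^m$
  norm at most $Cr\gamma^{-m}=C\gamma$.

  Let $\Pi'$ be the ball of radius $\beta^2$ about $I_o$, and let
  $k\in\Z^d\setminus\{0\}$. Some directional derivative of
  $\kp{k}{\D h}/|k|$, of order $l\le m$, has modulus at least
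  $\beta/C$ at $I_o$. Since $\beta^2,\gamma\ll\beta$, the same
  derivative of $\kp{k}{\omega_*}/|k|$ has modulus at least $\beta/2C$
  on all of $\Pi'$. Consider the subset of $\Pi'$ where
  $|\kp{k}{\omega_*}|<\gamma|k|^{-\tau}$. It is empty if $l=0$.
  Otherwise, by~\eqref{eq:sublevel} and Fubini's theorem, its relative
  measure is at most
  \[
    C\beta^{-2}\bigl(\gamma|k|^{-\tau-1}/\beta\bigr)^{1/m}
    =C\beta^{1/m}|k|^{-d-1/m}.
  \]
  The sum over $k$ is less than $1$ for small $\beta$. Hence a set of
  $b$ of positive measure yields invariant tori.

  These tori are parameterized by
  $(\theta,b)\mapsto(\theta+u,\,b+w)|_{I=0}$. Measure $b$ and the
  actions in units of $\gamma$. Since $r\le\gamma$, the derivative of
  this map is then within $C\eta$ of the identity. So the map is a
  local diffeomorphism, and the union of the tori has positive
  measure.
\end{proof}

\section{Conclusions}

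In the coordinates of Lemma~\ref{lem:key}, a thermostated integrable
hamiltonian depends on the angles only through the term
$\half\eps^2(S+W)^2$. Both parts of Butler's theorem follow from this
formula. Two questions are left open.

\subsubsection*{1. Bounds for $Q_o$}
The exponents above were chosen for brevity. What is a realistic bound
in terms of $G$ and $W$?

\subsubsection*{2. Degenerate frequency maps}
For harmonic oscillators $\Omega$ is R-degenerate. The proof used only
the $y$-derivatives of $\D h$, whereas Proposition~\ref{prop:kam} also
allows derivatives in $A$. When do these supply the missing
non-degeneracy?

\begin{thebibliography}{99}

\bibitem{A} V.~I. Arnol'd, \emph{Small denominators and problems of
    stability of motion in classical and celestial mechanics}, Russian
  Math. Surveys 18 (1963), no.~6, 85--191.

\bibitem{B1} L.~T. Butler, \emph{Invariant tori for a class of singly
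    thermostated hamiltonians}, arXiv:1806.10198.

\bibitem{B} L.~T. Butler, \emph{Invariant tori for multi-dimensional
    integrable hamiltonians coupled to a single thermostat},
  arXiv:2107.06830. All references are to the version of July 2021.

\bibitem{CP} L.~Chierchia and F.~Pusateri, \emph{Analytic Lagrangian
    tori for the planetary many-body problem}, Ergodic Theory Dynam.
  Systems 29 (2009), 849--873; arXiv:1206.3475.

\bibitem{F} J.~F\'ejoz, \emph{D\'emonstration du `th\'eor\`eme
    d'Arnold' sur la stabilit\'e du syst\`eme plan\'etaire (d'apr\`es
    Herman)}, Ergodic Theory Dynam. Systems 24 (2004), 1521--1582.

\bibitem{H} W.~G. Hoover, \emph{Canonical dynamics: equilibrium
    phase-space distributions}, Phys. Rev. A 31 (1985), 1695--1697.

\bibitem{LLM1} F.~Legoll, M.~Luskin and R.~Moeckel,
  \emph{Non-ergodicity of the Nos\'e--Hoover thermostatted harmonic
    oscillator}, Arch. Ration. Mech. Anal. 184 (2007), 449--463.

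\bibitem{LLM2} F.~Legoll, M.~Luskin and R.~Moeckel,
  \emph{Non-ergodicity of Nos\'e--Hoover dynamics}, Nonlinearity 22
  (2009), 1673--1694.

\bibitem{N} S.~Nos\'e, \emph{A unified formulation of the constant
    temperature molecular dynamics methods}, J. Chem. Phys. 81 (1984),
  511--519.

\bibitem{Po} J.~P\"oschel, \emph{A lecture on the classical KAM
    theorem}, Proc. Sympos. Pure Math. 69 (2001), 707--732.

\bibitem{Py} A.~S. Pyartli, \emph{Diophantine approximations on
    submanifolds of Euclidean space}, Funct. Anal. Appl. 3 (1969),
  303--306.

\bibitem{R} H.~R\"ussmann, \emph{Invariant tori in non-degenerate
    nearly integrable Hamiltonian systems}, Regul. Chaotic Dyn. 6
  (2001), 119--204.

\bibitem{XL} J.~Xu and X.~Lu, \emph{General KAM theorems and their
    applications to invariant tori with prescribed frequencies},
  Regul. Chaotic Dyn. 21 (2016), 107--125; arXiv:1504.00726.

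\end{thebibliography}

\end{document}
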